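# On Lock Freedom for Sessions and Infinite Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The type system of the calculus SID guarantees progress, and its authors conjectured that forbidding the delay of linear values is a critical condition for lock freedom. We prove that, under this restriction, the only remaining cause of locks is the opening of infinitely many sessions in bounded logical time. This cause does occur, and guarded recursion among servers rules it out. Every fair run then completes every thread and every action of every session. The work done up to time $N$ is bounded by a tower of exponentials of height $O(N)$, which is optimal.

## 1. Introduction

A concurrent program that is meant to run forever cannot be judged by its final result. What one can ask is that none of its parts is left waiting for a communication that never comes. This property, *lock freedom*, is much stronger than progress: one busy thread is enough to make a system progress, whatever happens to the others.

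We study lock freedom in SID, the calculus of Severi, Padovani, Tuosto and Dezani-Ciancaglini [17]. It has call-by-name functions, sessions and futures, and it controls recursion with Nakano's delay modality $\bullet$ [13]. A typical SID function sends an infinite list one element at a time:

$$\mathtt{stream}\ y\ \langle x,xs\rangle=\mathtt{send}\ y\ x\gg\!=\lambda y'.\,\mathtt{future}\,(\mathtt{stream}\ y'\ xs).$$

The endpoint $y$ has the type $\mathsf{Out}={!}\mathsf B.\bullet\mathsf{Out}$, which prescribes one output at each instant of logical time. The recursive call belongs to the next instant, and $\mathtt{future}$ runs it in a new thread.

The main theorem of [17, Theorem 5.23] states that a process reachable from a well-typed initial process can reduce unless it has no threads left, and that an infinite computation must keep spawning threads. It does not say that any given thread is ever served. Consider

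$$\mathtt{drop}\ y=\mathtt{future}\,(\mathtt{drop}\ y).\tag{1.1}$$

This function hands an endpoint from thread to thread without using it, so its peer waits forever. It is well typed because a rule called [$\bullet$I] turns $y:T$ into $y:\bullet T$. In [17, Section 7] it is left open how to guarantee the execution of all pending communications, with the conjecture that a critical condition is to restrict [$\bullet$I] to non-linear types. We call the resulting system *strict*.

Strictness rejects (1.1), but it does not suffice. Take a main thread with body $\mathtt{wait}$ and a server $a$ with body $\mathtt{relay}$, where

$$\mathtt{wait}=\mathtt{open}\ a\gg\!=\lambda y.\,\mathtt{recv}\ y,\qquad \mathtt{relay}=\lambda y.\,\mathtt{wait}\gg\!=\lambda\langle v,w\rangle.\,\mathtt{send}\ y\ v.\tag{1.2}$$

Each copy of the server asks another copy for the answer. No $\bullet$ is needed to type this process, and no message is ever sent. The remedy is to treat recursion among servers like any other recursion, making a recursive reference available only at the next instant. We call such servers *guarded*.

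### Contributions and Outline

We show that (1.1) and (1.2) illustrate the only two causes of locks. Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(i+1)=2^{\mathrm{tow}(i)}$.

1. For every strict process and every time $N$, either all fair runs open infinitely many sessions by time $N$, or all fair runs complete every thread and every communication due by time $N$ (Theorem 5.5). There is no hypothesis on servers.
2. With guarded servers the second alternative always holds. In particular the process is lock-free, and every future is resolved. Any run has at most $\mathrm{tow}(h(N+1))$ steps of time at most $N$, where $h$ depends only on the typed process (Theorem 5.6).
3. This bound is optimal: for every $h$ there is a guarded process that needs $\mathrm{tow}(hN+1)$ such steps (Theorem 5.7).
4. Neither hypothesis of item 2 can be dropped, and no recursively enumerable condition characterises the lock-free strict processes (Proposition 5.8 and Theorem 5.9).

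Sections 2 and 3 present the calculus and the strict type system. Section 4 develops a type interpretation that accounts for communication, and Section 5 derives the results. Sections 6 and 7 discuss related work and conclude. Three technical proofs are in the appendices.

## 2. The SID Calculus

We recall the calculus of [17]. A *name* $u$ is a variable $x$, a shared channel $a$, or an endpoint $c^p$ of a session channel $c$. Here $p\in\{+,-\}$, and $\bar p$ is the opposite polarity. Expressions, constants and contexts are given by

$$\begin{aligned}
e&::=k\mid u\mid\lambda x.e\mid e\,e\mid\mathtt{split}\ e\ \mathtt{as}\ x,y\ \mathtt{in}\ e\\
k&::=\mathtt{unit}\mid\mathtt{pair}\mid\mathtt{open}\mid\mathtt{send}\mid\mathtt{recv}\mid\mathtt{future}^j\mid\mathtt{return}\mid\mathtt{bind}\\
\mathcal E&::=[\,]\mid\mathcal E\,e\mid\mathtt{split}\ \mathcal E\ \mathtt{as}\ x,y\ \mathtt{in}\ e\mid\mathtt{open}\ \mathcal E\mid\mathtt{send}\ \mathcal E\mid\mathtt{recv}\ \mathcal E\mid\mathtt{bind}\ \mathcal E\\
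\mathcal C&::=[\,]\mid\mathcal C\gg\!=e .
\end{aligned}$$

We abbreviate $\mathtt{pair}\ e\ f$ to $\langle e,f\rangle$ and $\mathtt{bind}\ e\ f$ to $e\gg\!=f$. The notation $\lambda\langle x,y\rangle.e$ stands for an abstraction that splits its argument. Reduction of expressions is deterministic. It is the closure under the contexts $\mathcal E$ of

$$(\lambda x.e)f\longrightarrow e\{f/x\},\qquad \mathtt{return}\ e\gg\!=f\longrightarrow f\,e,$$
$$\mathtt{split}\ \langle e_1,e_2\rangle\ \mathtt{as}\ x,y\ \mathtt{in}\ f\longrightarrow f\{e_1,e_2/x,y\}.$$

An *initial process* is a closed process

$$(\nu x\,a_1\cdots a_r)(x\Leftarrow e_0\mid\mathtt{server}\ a_1\ e_1\mid\cdots\mid\mathtt{server}\ a_r\ e_r).$$

Up to structural congruence, each of its reducts consists of the same servers and finitely many threads, all under restrictions. We leave servers and restrictions implicit. A *state* is thus a finite set of threads with distinct names, and states reduce as in Table 1.

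**Table 1. Reduction of states.**

$$\begin{array}{ll}
\text{[r-thread]}&x\Leftarrow_n e\ \longrightarrow\ x\Leftarrow_n f\qquad\text{if }e\longrightarrow f\\[2pt]
\text{[r-future]}&x\Leftarrow_n\mathcal C[\mathtt{future}^j\,e]\ \longrightarrow\ x\Leftarrow_n\mathcal C[\mathtt{return}\ y]\mid y\Leftarrow_{n+j}e\\[2pt]
\text{[r-open]}&x\Leftarrow_n\mathcal C[\mathtt{open}\ a_i]\ \longrightarrow\ x\Leftarrow_n\mathcal C[\mathtt{return}\ c^+]\mid y\Leftarrow_n e_i\,c^-\\[2pt]
\text{[r-comm]}&x\Leftarrow_n\mathcal C[\mathtt{send}\ c^p\,e]\mid y\Leftarrow_m\mathcal C'[\mathtt{recv}\ c^{\bar p}]\\
&\qquad\longrightarrow\ x\Leftarrow_n\mathcal C[\mathtt{return}\ c^p]\mid y\Leftarrow_m\mathcal C'[\mathtt{return}\ \langle e,c^{\bar p}\rangle]\\[2pt]
\text{[r-return]}&x\Leftarrow_n\mathtt{return}\ e\mid P\ \longrightarrow\ P\{e/x\}
\end{array}$$

Names created by a rule are fresh and are never reused. The first four rules leave the other threads unchanged. In the last rule $P$ is the whole rest of the state.

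Our only additions to [17] are the *time* $n$ of a thread and the superscript on $\mathtt{future}$. Both will be read off a typing derivation, and neither affects which reductions are possible. The time of a step is that of the thread $x$ in the rule.

A *run* is a finite or infinite sequence of steps, starting from the initial state unless we say otherwise. It is *fair* if it is maximal and there is no thread that, from some point on, can always take part in a step but never does. Every finite run extends to a fair one, by serving threads in turn.

A thread is *ready* on $c^p$ if its body is $\mathcal C[\mathtt{send}\ c^p\,e]$ or $\mathcal C[\mathtt{recv}\ c^p]$. An initial process is *lock-free* if every finite run that leaves a thread ready has an extension in which that thread communicates.

## 3. Typing SID Strictly

### 3.1. Types

Types and session types are the possibly infinite trees

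$$t::=\mathsf B\mid T\mid\langle T\rangle\mid t\times t\mid t\to t\mid t\multimap t\mid\mathsf{IO}\,t\mid\bullet t,\qquad T::=\mathsf{end}\mid{?}t.T\mid{!}t.T\mid\bullet T$$

that satisfy the four conditions below. Here $\mathsf B$ ranges over basic types, including $\mathsf{Unit}$.

The *linear* types form the least set that contains all ${?}t.T$, ${!}t.T$, $t\multimap s$ and $\mathsf{IO}\,t$, and contains $\bullet t$, $t\times s$ and $s\times t$ whenever it contains $t$. The other types are *unlimited*, written $\mathsf{un}(t)$. The conditions are:

1. in a subtree $t\to s$, if $s$ is unlimited then so is $t$;
2. in a subtree $t\multimap s$, the type $s$ is linear;
3. there are finitely many distinct subtrees;
4. every infinite path meets infinitely many $\bullet$'s.

The dual $\overline T$ exchanges $?$ and $!$ along the spine of $T$, leaving message types unchanged. The solution of $t=\bullet t$ is the unlimited type $\bullet^\infty$.

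### 3.2. Typing Rules for Expressions

The constants have the following types:

$$\begin{array}{ll}
\mathtt{unit}:\mathsf{Unit}&\mathtt{return}:t\to\mathsf{IO}\,t\\
\mathtt{open}:\langle T\rangle\to\mathsf{IO}\,T&\mathtt{bind}:\mathsf{IO}\,t\to(t\multimap\mathsf{IO}\,s)\multimap\mathsf{IO}\,s\\
\mathtt{send}:{!}t.T\to t\multimap\mathsf{IO}\,T&\mathtt{future}^j:\bullet^j\mathsf{IO}\,t\to\mathsf{IO}\,{\bullet^j}t\\
\mathtt{recv}:{?}t.T\to\mathsf{IO}(t\times T)\qquad&\mathtt{pair}:t\to s\multimap t\times s\quad(t\text{ linear})\\
&\mathtt{pair}:t\to s\to t\times s\quad(t\text{ unlimited}).
\end{array}$$

An environment $\Gamma$ maps finitely many names to types, and $\mathsf{un}(\Gamma)$ means that all these types are unlimited. The union $\Gamma_1+\Gamma_2$ is defined when every common name has the same unlimited type on both sides. In Table 2, $\rightsquigarrow$ stands for either arrow.

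**Table 2. Strict typing rules.**

$$[\text{const}]\ \frac{\mathsf{un}(\Gamma)\quad k:t}{\Gamma\vdash k:t}\qquad[\text{axiom}]\ \frac{\mathsf{un}(\Gamma)}{\Gamma,u:t\vdash u:t}\qquad[\bullet\text I]\ \frac{\Gamma\vdash e:t\quad\boxed{\mathsf{un}(t)}}{\Gamma\vdash e:\bullet t}$$

$$[{\to}\text I]\ \frac{\Gamma,x:\bullet^jt\vdash e:\bullet^js\quad\mathsf{un}(\Gamma)}{\Gamma\vdash\lambda x.e:\bullet^j(t\to s)}\qquad[{\multimap}\text I]\ \frac{\Gamma,x:\bullet^jt\vdash e:\bullet^js}{\Gamma\vdash\lambda x.e:\bullet^j(t\multimap s)}$$

$$[{\rightsquigarrow}\text E]\ \frac{\Gamma_1\vdash e:\bullet^j(t\rightsquigarrow s)\quad\Gamma_2\vdash f:\bullet^jt}{\Gamma_1+\Gamma_2\vdash e\,f:\bullet^js}$$

$$[{\times}\text E]\ \frac{\Gamma_1\vdash e:\bullet^j(t_1\times t_2)\quad\Gamma_2,x:\bullet^jt_1,y:\bullet^jt_2\vdash f:\bullet^js}{\Gamma_1+\Gamma_2\vdash\mathtt{split}\ e\ \mathtt{as}\ x,y\ \mathtt{in}\ f:\bullet^js}$$

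These are the rules of [17], with the boxed premise added. The following lemma is the only result of that paper used in our proofs. It follows by induction on derivations, using Conditions 1 and 2 for applications.

**Lemma 3.1** ([17, Lemma 4.2]). *If $\Gamma\vdash e:t$ and $\mathsf{un}(t)$, then $\mathsf{un}(\Gamma)$.*

### 3.3. Typing Initial Processes

**Definition 3.2.** An initial process is *strict* if, in an environment $a_1:\langle T_1\rangle,\dots,a_r:\langle T_r\rangle$, we can derive

$$e_0:\bullet^{n_0}\mathsf{IO}\,s_0\qquad\text{and}\qquad e_i:\overline{T_i}\to\mathsf{IO}\,s_i\quad(1\le i\le r)$$

with $s_0,\dots,s_r$ unlimited. It is *guarded* if, moreover, the servers can be numbered so that each $e_i$ with $i\ge1$ has its type under the assumptions

$$a_j:\langle T_j\rangle\ \ (j<i),\qquad a_j:\bullet\langle T_j\rangle\ \ (j\ge i).$$

Strictness is what typeability of an initial process in [17] amounts to once [$\bullet$I] is restricted. A strict process without recursion among its servers is guarded. A derivation under the delayed assumptions becomes one under the undelayed assumptions by inserting [$\bullet$I] after axioms.

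We regard a process as given together with its derivations. They determine the superscripts of $\mathtt{future}$ and the initial state $P_0=x\Leftarrow_{n_0}e_0$.

### 3.4. Examples

The combinator $\mathtt{fix}=\lambda y.W\,W$, where $W=\lambda x.y(x\,x)$, still has type $(\bullet t\to t)\to t$ for *every* $t$. To see this, let $s=\bullet s\to t$, which is unlimited. From $x:\bullet s$ we get $x:\bullet\bullet s$, hence $x\,x:\bullet t$. So $W$ has type $s$, therefore also $\bullet s$, and $W\,W:t$.

Let $\mathsf S=\mathsf B\times\bullet\mathsf S$ and $\mathsf{In}=\overline{\mathsf{Out}}$. The function $\mathtt{stream}$ has type $\mathsf{Out}\to\mathsf S\multimap\mathsf{IO}\,\bullet^\infty$. Given $g:\mathsf S\to\mathsf{IO}\,\mathsf S$, its partner in [17],

$$\mathtt{display}\ y=\mathtt{recv}\ y\gg\!=\lambda\langle z,y'\rangle.\,\mathtt{future}^1(\mathtt{display}\ y')\gg\!=\lambda zs.\,g\,\langle z,zs\rangle,$$

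has type $\mathsf{In}\to\mathsf{IO}\,\mathsf S$. Neither derivation uses [$\bullet$I] outside $\mathtt{fix}$.

Guarded servers can be recursive. With $\mathsf B=\mathsf{Unit}$, the following is a guarded body for a server $a:\langle{?}\mathsf S.\mathsf{end}\rangle$. It obtains the tail of its answer from a new copy of itself:

$$\lambda y.\,\mathtt{future}^1\big(\mathtt{open}\ a\gg\!=\lambda z.\,\mathtt{recv}\ z\gg\!=\lambda\langle v,w\rangle.\,\mathtt{return}\ v\big)\gg\!=\lambda v.\,\mathtt{send}\ y\ \langle\mathtt{unit},v\rangle .$$

## 4. Properties of Typeable Expressions

The behaviour of an expression that holds endpoints depends on the threads at their other ends. We therefore interpret a type as a set of expressions *together with* those threads. Membership is tested by running the system up to a fixed time.

### 4.1. Monitored Reduction

A *monitor* $[c^p:T]$ records the remaining protocol of a session, and we identify it with $[c^{\bar p}:\overline T]$. If $T$ is linear, it has the form $\bullet^n{!}t.S$ or $\bullet^n{?}t.S$, and $n$ is the *time* of the monitor. If $T$ is unlimited, the monitor is omitted.

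A *configuration* is a finite set of *items*, namely threads and monitors, with at most one thread per variable and one monitor per channel. It *owns* the names of its threads and the channels of its monitors. Two configurations are *apart* if no name owned by one occurs in the other.

Configurations reduce as in Table 1, with three changes.

- Rule [r-open] also creates the monitor $[c^+:\bullet^nT_i]$.
- Rule [r-return] requires that $x$ does not occur in $e$.
- Rule [r-comm] is replaced by the following, where $c'$ is fresh:

$$\begin{aligned}&[c^p:\bullet^n{!}t.S]\mid x\Leftarrow_n\mathcal C[\mathtt{send}\ c^p\,e]\mid y\Leftarrow_n\mathcal C'[\mathtt{recv}\ c^{\bar p}]\\&\quad\longrightarrow\ [c'^p:\bullet^nS]\mid x\Leftarrow_n\mathcal C[\mathtt{return}\ c'^p]\mid y\Leftarrow_n\mathcal C'[\mathtt{return}\ \langle e,c'^{\bar p}\rangle].\end{aligned}$$

To handle unguarded servers later, we also allow some shared channels, called *exits*, to have no server. A thread that tries to open an exit is blocked. In Definition 3.2, an exit may be used anywhere at its type $\langle T\rangle$.

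An *$N$-configuration* has only items of time at most $N$. It reduces by the same rules, except that new items of time greater than $N$ are discarded. Let $P{\restriction}N$ consist of the items of $P$ of time at most $N$. Two facts are immediate from the rules:

- the steps of $P$ of time at most $N$ correspond exactly to the steps of the $N$-configuration $P{\restriction}N$;
- a step never creates an item whose time is earlier than its own.

**Definition 4.1.** A thread $x\Leftarrow_ne$ of a configuration is *faulty* in each of these cases:

1. $e=\mathtt{return}\ f$ and $x$ occurs in $f$;
2. it is ready to send on $c^p$ and there is no monitor of the form $[c^p:\bullet^n{!}t.S]$;
3. it is ready to receive on $c^p$ and there is no monitor of the form $[c^p:\bullet^n{?}t.S]$.

A configuration is *faulty* if it has a faulty thread. It is *safe* if it cannot reach a faulty configuration in zero or more steps.

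Up to the choice of fresh names, an enabled step is determined by the threads that take part in it. We identify steps in this way.

**Lemma 4.2.** *The following hold both for configurations and for $N$-configurations.*

1. *Every reduct of a faulty configuration is faulty.*
2. *Let distinct steps $\xi$ and $\zeta$ lead from $P$ to $P_1$ and $P_2$, where $P_2$ is not faulty. Then they have no thread in common, $\zeta$ is enabled in $P_1$, $\xi$ is enabled in $P_2$, and both orders give the same result. Each step keeps its rule and its time.*

*Proof.* (1) A faulty thread takes part in no step, and substitutions for other thread names preserve its shape. No monitor is ever created for a channel that already occurs.

(2) The body of a thread determines which rule can apply to it, and on which channel. So distinct steps that share an item are communications using the same monitor. After $\zeta$, some thread of $\xi$ would then be ready on a channel whose monitor is gone, and $P_2$ would be faulty. Hence the two steps use disjoint items.

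If neither step is a return, they commute. If exactly one is, they commute because the other rules are stable under substitution and server bodies have no free variables.

Finally, let $\xi$ and $\zeta$ remove $x\Leftarrow\mathtt{return}\ e$ and $y\Leftarrow\mathtt{return}\ f$. If $y$ occurred in $e$ and $x$ in $f$, then $P_2$ would be faulty. Suppose that $y$ does not occur in $e$, the other case being symmetric. Then both side conditions persist, and $R\{e/x\}\{f\{e/x\}/y\}=R\{f/y\}\{e/x\}$ for the rest $R$ of $P$. ∎

For the rest of this section we fix $N$, and all configurations are $N$-configurations.

**Definition 4.3.** A *pole* is a relation $P\Downarrow k$ between configurations and natural numbers, invariant under renaming, such that:

- **(P1)** $\emptyset\Downarrow0$, and $P\Downarrow k$ implies $P\Downarrow k+1$;
- **(P2)** if $P\longrightarrow P'$ and $P'\Downarrow k$, then $P\Downarrow k+1$;
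- **(P3)** if $P\Downarrow k$ and $Q\Downarrow l$, with $P$ and $Q$ apart, then $P\mid Q\Downarrow k+l$.

**Lemma 4.4.** *The following relations are poles.*

- Termination: *in at most $k$ steps, $P$ can reach either $\emptyset$ or a configuration containing a thread with body $\mathcal C[\mathtt{open}\ a]$, where $a$ is an exit.*
- Safety: *$P$ is safe, and $k$ is arbitrary.*

*Proof.* Condition (P1) is clear, as is (P2) for termination.

If $P$ and $Q$ are apart, a step of $P\mid Q$ is a step of one side that leaves the other unchanged. Conversely, every step of one side is a step of $P\mid Q$. The two sides remain apart. This gives (P3) for termination. It also gives (P3) for safety, because a thread that is faulty in $P\mid Q$ is faulty in its own side.

For (P2) and safety, we show by induction on $l$ that a configuration $P$ with a safe reduct $P'$ cannot reach a faulty one in $l$ steps. The case $l=0$ is Lemma 4.2(1). Otherwise let $P\longrightarrow P_1$ be the first step. If it is the step to $P'$, we are done. If not, Lemma 4.2(2) gives a common reduct of $P_1$ and $P'$. That reduct is safe, so the induction hypothesis applies to $P_1$. ∎

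### 4.2. Type Interpretation

Fix a pole. A *package* $\pi=(P,e)$ consists of a configuration and an expression, taken up to renaming of the names owned by $P$. It is *bare* if $P=\emptyset$, and we then identify it with $e$. We write $(P,e)\longrightarrow^{\le k}(P,e')$ if $e$ reduces to $e'$ in at most $k$ steps.

We use packages as if they were expressions, collecting their configurations in parallel. For instance,

$$(P,e)\,(Q,f)=(P\mid Q,\ e\,f),\qquad\langle(P,e),(Q,f)\rangle=(P\mid Q,\ \langle e,f\rangle).$$

The substitution $e\{\vec\pi/\vec u\}$ is defined likewise.

A *test* is a configuration $Q$ with a distinguished variable $z$ that it does not own. A *continuation at time $n$* is a configuration with a hole, of the form $K=Q\mid x\Leftarrow_n\mathcal C$. For $\pi=(P,e)$ we put

$$Q\{\pi/z\}=P\mid Q\{e/z\},\qquad K[\pi]=P\mid Q\mid x\Leftarrow_n\mathcal C[e].$$

In all these operations, owned names are first renamed so that *no name owned by one operand occurs in another*. In a test $K[\mathtt{return}\ z]$, the variable $z$ is fresh.

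To count steps, we pair packages with *costs*. These are elements of the sets built from $\mathbb N$ by finite products and function spaces. A *cost term* is a simply typed $\lambda$-term with tuples, projections, $0$, $1$ and $+$. A reader interested only in lock freedom may ignore costs.

For a set $X$ of packages with costs, let $X^\perp$ be the set of pairs $(Q,\kappa)$, with $Q$ a test, such that

$$Q\{\pi/z\}\Downarrow\kappa\,\alpha\quad\text{for all }(\pi,\alpha)\in X.$$

Basic types, $\mathsf{end}$ and the types $\bullet t$ have *rank* $0$. The constructors $\times,\to,\multimap,\mathsf{IO}$ add $1$ to the largest rank of their arguments, and $!,?,\langle\cdot\rangle$ add $3$. Ranks are finite by Condition 4.

**Definition 4.5 (Type Interpretation).** We define a set of costs $\lfloor t\rfloor_n$ and a set $[\![t]\!]_n$ of pairs $(\pi,\alpha)$ with $\alpha\in\lfloor t\rfloor_n$. *If $t$ is unlimited, only bare packages are admitted.* Subject to this, the clauses are as follows.

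1. If $n>N$, or $t$ is basic or $\mathsf{end}$, then $\lfloor t\rfloor_n=\mathbb N$. For $\pi=(P,e)$ we require $P\Downarrow\alpha$.

In the remaining clauses $n\le N$.

2. $\lfloor\bullet t\rfloor_n=\lfloor t\rfloor_{n+1}$ and $[\![\bullet t]\!]_n=[\![t]\!]_{n+1}$.
3. $\lfloor t_1\times t_2\rfloor_n=\mathbb N\times\lfloor t_1\rfloor_n\times\lfloor t_2\rfloor_n$. For $\alpha=(k,\alpha_1,\alpha_2)$ we require $\pi\longrightarrow^{\le k}\langle\pi_1,\pi_2\rangle$ with $(\pi_i,\alpha_i)\in[\![t_i]\!]_n$.
4. $\lfloor t\multimap s\rfloor_n=\lfloor t\rfloor_n\to\lfloor s\rfloor_n$. We require $(\pi\,\pi',\alpha\,\beta)\in[\![s]\!]_n$ for all $(\pi',\beta)\in[\![t]\!]_n$.
5. $\lfloor t\to s\rfloor_n=\prod_{m=n}^N(\lfloor t\rfloor_m\to\lfloor s\rfloor_m)$. We require $(\pi\,\pi',\alpha_m\beta)\in[\![s]\!]_m$ whenever $n\le m\le N$ and $(\pi',\beta)\in[\![t]\!]_m$.
6. $\lfloor\mathsf{IO}\,t\rfloor_n=(\lfloor t\rfloor_n\to\mathbb N)\to\mathbb N$. We require $K[\pi]\Downarrow\alpha\,\kappa$ whenever $K$ is a continuation at time $n$ and $(K[\mathtt{return}\ z],\kappa)\in[\![t]\!]_n^\perp$. We say that such a pair $(K,\kappa)$ *accepts* $t$.
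7. $\lfloor{!}t.T\rfloor_n=\lfloor t\multimap\mathsf{IO}\,T\rfloor_n$. We require $(\mathtt{send}\ \pi,\alpha)\in[\![t\multimap\mathsf{IO}\,T]\!]_n$.
8. $\lfloor{?}t.T\rfloor_n=\lfloor\mathsf{IO}(t\times T)\rfloor_n$. We require $(\mathtt{recv}\ \pi,\alpha)\in[\![\mathsf{IO}(t\times T)]\!]_n$.
9. $\lfloor\langle T\rangle\rfloor_n=\prod_{m=n}^N\lfloor\mathsf{IO}\,T\rfloor_m$. We require $(\mathtt{open}\ \pi,\alpha_m)\in[\![\mathsf{IO}\,T]\!]_m$ for $n\le m\le N$.

Each clause refers either to later times, or to the same time and smaller ranks. The definition is therefore well founded, and "induction on types" below refers to this order. Note that $[\![\bullet^jt]\!]_n=[\![t]\!]_{n+j}$ for all $n$ and $j$.

Clause 1 is where lock freedom enters. For the termination pole, it says that the threads attached to a value available only after time $N$ can finish their work up to time $N$ without that value being used.

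Let $k\oplus\alpha$ be addition on $\mathbb N$, extended pointwise to functions and componentwise to tuples.

**Lemma 4.6 (Expansion).** *If $\pi\longrightarrow^{\le k}\pi'$ and $(\pi',\alpha)\in[\![t]\!]_n$, then $(\pi,k\oplus\alpha)\in[\![t]\!]_n$.*

*Proof.* By induction on types. Clause 1 uses (P1), and clause 2 is immediate. In clause 3 we concatenate the reductions and apply the induction hypothesis, with zero steps, to the components. Clauses 4, 5, 7, 8 and 9 follow because $[\,]\,e$, $\mathtt{send}\,[\,]$, $\mathtt{recv}\,[\,]$ and $\mathtt{open}\,[\,]$ are evaluation contexts. In clause 6, $K[\pi]$ reduces to $K[\pi']$ in at most $k$ steps, and we use (P1) and (P2). ∎

**Lemma 4.7 (Delay).** *If $\mathsf{un}(t)$, there is a closed cost term $\delta$ such that $(e,\alpha)\in[\![t]\!]_n$ implies $(e,\delta\,\alpha)\in[\![t]\!]_{n+1}$.*

*Proof.* By induction on types. If $n\ge N$, or $t$ is basic or $\mathsf{end}$, take $\delta\,\alpha=0$. This works because the package is bare. For $\bullet$ and $\times$, the components are unlimited and the induction hypothesis applies. For $\to$ and $\langle\cdot\rangle$, delete the component $\alpha_n$. ∎

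We write $\delta^i$ for the composite of $i$ such terms.

### 4.3. Soundness

The next lemma contains all our reasoning about communication. It says that two tests which behave well against dual session types can be connected.

**Lemma 4.8 (Linking).** *For every session type $T$ and every $n$ there is a closed cost term $\ell_{T,n}$ with the following property. If $(Q,\kappa)\in[\![T]\!]_n^\perp$ and $(R,\kappa')\in[\![\overline T]\!]_n^\perp$, where $Q$ and $R$ are apart, and $c$ is fresh, then*

$$[c^p:\bullet^nT]\mid Q\{c^p/z\}\mid R\{c^{\bar p}/z\}\ \Downarrow\ \ell_{T,n}\,\kappa\,\kappa'.$$

*Proof.* By induction on types.

If $n>N$ or $T=\mathsf{end}$, the monitor is absent. We have $(c^p,0)\in[\![T]\!]_n$ and $(c^{\bar p},0)\in[\![\overline T]\!]_n$, so (P3) gives the bound $\kappa\,0+\kappa'0$. Otherwise, if $T=\bullet S$, we use the induction hypothesis for $S$ and $n+1$. The input case follows from the output case by exchanging $Q$ and $R$.

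So let $T={!}t.S$ and $n\le N$. Put

$$\gamma=\lambda\alpha.\lambda\kappa_1.\lambda\kappa_2.\ 1+\ell_{S,n}\,\kappa_1\,(\lambda\beta.\,\kappa_2(0,\alpha,\beta)),\qquad\ell_{T,n}\,\kappa\,\kappa'=\kappa\big(\lambda\alpha.\lambda\kappa_1.\,\kappa'(\gamma\,\alpha\,\kappa_1)\big).$$

The configuration in the statement is $Q\{\pi_1/z\}$, where

$$\pi_1=\big([c^p:\bullet^nT]\mid R\{c^{\bar p}/z\},\ c^p\big).$$

By the hypothesis on $Q$, it suffices to show that $\pi_1$ belongs to $[\![T]\!]_n$ with cost $\lambda\alpha.\lambda\kappa_1.\,\kappa'(\gamma\,\alpha\,\kappa_1)$. Take $(\pi,\alpha)\in[\![t]\!]_n$ and $(K_1,\kappa_1)$ accepting $S$ at time $n$. Then $K_1[\mathtt{send}\ \pi_1\,\pi]=R\{\pi_2/z\}$, where

$$\pi_2=\big([c^p:\bullet^nT]\mid K_1[\mathtt{send}\ c^p\,\pi],\ c^{\bar p}\big).$$

By the hypothesis on $R$, it now suffices to show that $(\pi_2,\gamma\,\alpha\,\kappa_1)\in[\![{?}t.\overline S]\!]_n$. Take $(K_2,\kappa_2)$ accepting $t\times\overline S$ at time $n$. Both parties are now ready, and

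$$K_2[\mathtt{recv}\ \pi_2]\ \longrightarrow\ [c'^p:\bullet^nS]\mid K_1[\mathtt{return}\ c'^p]\mid K_2[\mathtt{return}\ \langle\pi,c'^{\bar p}\rangle].$$

We have $(K_1[\mathtt{return}\ z],\kappa_1)\in[\![S]\!]_n^\perp$. Clause 3 gives

$$\big(K_2[\mathtt{return}\ \langle\pi,z\rangle],\ \lambda\beta.\,\kappa_2(0,\alpha,\beta)\big)\in[\![\overline S]\!]_n^\perp .$$

These two tests are apart, because the configuration of $\pi$ has moved to the receiver's side together with the message. The induction hypothesis and (P2) conclude the proof. ∎

**Theorem 4.9 (Soundness).** *Let $u_1:t_1,\dots,u_l:t_l\vdash e:t$. For each $n$ there is a closed cost term $F_n$ such that, if $(\pi_i,\alpha_i)\in[\![t_i]\!]_n$ for all $i$, then $(e\{\vec\pi/\vec u\},F_n\vec\alpha)\in[\![t]\!]_n$.*

The proof is in Appendix A.

**Lemma 4.10 (Exits).** *For both poles of Lemma 4.4, every exit belongs to every $[\![\langle T\rangle]\!]_n$, with some cost.*

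For termination this is immediate, since $K[\mathtt{open}\ a]\Downarrow0$ for an exit $a$. The proof for safety is in Appendix B.

**Theorem 4.11 (Adequacy).** *For a guarded process, possibly with exits, and for either pole, $P_0{\restriction}N\Downarrow k$ for some $k$. If there are no exits, one can take $k=\mathrm{tow}(h(N+1))$, with $h$ independent of $N$.*

*Proof.* If $s$ is unlimited and $m\le N$, then

$$(y\Leftarrow_m[\,],\ \lambda\beta.1)\ \text{ accepts }s.\tag{4.1}$$

Indeed, the members $e$ of $[\![s]\!]_m$ are bare, and $y\Leftarrow_m\mathtt{return}\ e$ reduces to $\emptyset$, since $y$ is chosen not to occur in $e$.

We show that each $a_i$ belongs to each $[\![\langle T_i\rangle]\!]_n$, with some cost. For $n>N$ the cost $0$ will do. We continue by downward induction on $n$ and, for fixed $n$, by induction on $i$.

The induction hypotheses and Lemma 4.10 say that every shared channel satisfies, at time $n$, the assumption under which $e_i$ is typed. Substituting each channel for itself in Theorem 4.9, we obtain

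$$(e_i,\varphi)\in[\![\overline{T_i}\to\mathsf{IO}\,s_i]\!]_n$$

for some $\varphi$. Let $n\le m\le N$. By (4.1), the test $y\Leftarrow_me_i\,z$ belongs to $[\![\overline{T_i}]\!]_m^\perp$ with cost $\kappa'=\lambda\alpha.\,\varphi_m\,\alpha\,(\lambda\beta.1)$. If $(K,\kappa)$ accepts $T_i$ at time $m$, then

$$K[\mathtt{open}\ a_i]\ \longrightarrow\ [c^+:\bullet^mT_i]\mid K[\mathtt{return}\ c^+]\mid y\Leftarrow_me_i\,c^- .$$

By Lemma 4.8 and (P2), $\mathtt{open}\ a_i$ belongs to $[\![\mathsf{IO}\,T_i]\!]_m$ with cost $\lambda\kappa.\,1+\ell_{T_i,m}\,\kappa\,\kappa'$. This completes the induction.

Theorem 4.9 at time $0$ now gives $(e_0,\alpha)\in[\![\mathsf{IO}\,s_0]\!]_{n_0}$ for some $\alpha$. If $n_0>N$, then $P_0{\restriction}N$ is empty. Otherwise (4.1) gives $P_0\Downarrow\alpha\,(\lambda\beta.1)$. Without exits this number is the value of a closed cost term, which Appendix C bounds as stated. ∎

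## 5. Properties of Reachable Processes

In Sections 5.1 and 5.2 we fix a strict process without exits, which need not be guarded.

For $M\ge1$, its *$M$-unfolding* has shared channels $a_i^j:\langle T_i\rangle$ for $0\le j\le M$. The main thread uses the channels with superscript $0$. For $j<M$, the body of the server $a_i^j$ is $e_i$ with superscript $j+1$ on all its shared channels. The channels $a_i^M$ are exits. Numbering the servers by decreasing superscript shows that the unfolding is guarded.

A superscript $j$ can appear in a thread only after at least $j$ applications of [r-open]. Hence erasing superscripts maps runs of the unfolding to runs of the process, and every run of the process with fewer than $M$ steps arises in this way.

### 5.1. Safety of Reachable Processes

**Theorem 5.1 (Safety).** *No monitored run of a strict process reaches a faulty configuration.*

*Proof.* Suppose that one does. Choose $N$ above the times of all its items and $M$ above its length. The run lifts to a run of $N$-configurations of the $M$-unfolding that ends in a faulty configuration. This contradicts Theorem 4.11 for the safety pole. ∎

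The *erasure* of a monitored run deletes the monitors and renames each channel created by [r-comm] to the channel with which its session was opened. The result is a run in the sense of Table 1.

**Corollary 5.2.** *Every run of a strict process is the erasure of a monitored run, and the same steps are enabled at corresponding points.*

*Proof.* It suffices to show that each step of the erasure of a reachable configuration $P$ is also a step of $P$. By Theorem 5.1, $P$ is not faulty. So the side condition of [r-return] holds, and only [r-comm] needs an argument.

Suppose that two threads can communicate after erasure. In $P$, each of them has a monitor that matches its time and direction. A session has at most one monitor at any moment. Hence the two threads use the same channel and have the same time, and the monitored rule applies. ∎

In particular, communicating threads always have the same time. This fails without strictness. In [17, Appendix C], the case of [r-comm] uses a message typed with the sender's delay at the receiver's delay, which appears to require that the sender is not the later of the two. For this reason we have not relied on subject reduction for processes.

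From now on all runs are monitored.

**Lemma 5.3 (Residuals).** *Let $P$ be reachable, let $\sigma$ be a finite run from $P$ to $Q$, and let $\xi$ be a step from $P$ to $P'$. Then one of the following holds:*

1. *$\xi$ occurs in $\sigma$, and deleting its first occurrence leaves a run from $P'$ to $Q$;*
2. *$\xi$ leads from $Q$ to some $Q'$, and $\sigma$ is also a run from $P'$ to $Q'$.*

*Proof.* By induction on $\sigma$. If $\sigma$ is empty, case 2 holds. If it starts with $\xi$, case 1 holds. Otherwise we commute $\xi$ with the first step of $\sigma$, by Theorem 5.1 and Lemma 4.2(2), and apply the induction hypothesis. ∎

We call the run from $P'$ constructed in this proof the *residual* of $\sigma$ after $\xi$.

### 5.2. Lock Freedom of Reachable Processes

Suppose that a session is opened at time $n$ on a channel of type $\langle T\rangle$. Its $i$-th *action* is the $i$-th input or output along the spine of $T$. This action is *due* at time $n+j$, where $j$ is the number of $\bullet$'s before it on the spine.

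**Definition 5.4.** A run *completes time $N$* if:

1. each of its threads of time at most $N$ is eventually removed by [r-return];
2. each action of each of its sessions that is due at a time $m\le N$ is performed, in the prescribed direction, by two threads of time $m$.

A ready thread can move only by communicating. So item 1 implies that every communication offered by a thread of time at most $N$ takes place.

**Theorem 5.5 (Dichotomy).** *For every strict process and every $N$, exactly one of the following holds.*

- **(a)** *Every fair run applies* [r-open] *infinitely often at times at most $N$.*
- **(b)** *Every fair run completes time $N$, and there is $L$ such that no run has more than $L$ steps of time at most $N$.*

*If $P_0{\restriction}N$ reduces to $\emptyset$ in at most $L$ steps, then* (b) *holds with this $L$.*

*Proof.* The alternatives exclude each other because fair runs exist.

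We first show that a fair run $\rho$ eventually performs every step of any finite run $\sigma$. Take successive residuals of $\sigma$ along $\rho$. Their lengths do not increase. If $\rho$ is finite, it ends in an irreducible configuration, so the last residual is empty.

If $\rho$ is infinite, suppose that the lengths stabilise at a positive value. From then on the first step of the residual is always the same, is always enabled, and is never taken. By Lemma 4.2(2), its threads take part in no other step. This contradicts fairness. So the residual eventually becomes empty.

Now suppose that $P_0{\restriction}N$ reduces to $\emptyset$ in at most $L$ steps. Call a configuration *clear* if it has no item of time at most $N$. There is a run $\sigma$ of length at most $L$ from $P_0$ to a clear configuration. Reducts of clear configurations are clear, so all residuals of $\sigma$ end in clear configurations.

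A clear configuration enables no step of time at most $N$. Each such step of a run $\rho$ therefore falls under case 1 of Lemma 5.3 and shortens the residual. So $\rho$ has at most $L$ such steps.

If $\rho$ is fair, the residual becomes empty, and $\rho$ itself reaches a clear configuration. Threads disappear only by returning. A monitor disappears only through the communication that it prescribes, which installs the monitor for the next action. Hence $\rho$ completes time $N$, and (b) holds.

Finally, suppose that $P_0{\restriction}N$ does not reduce to $\emptyset$. Then the same is true of every $M$-unfolding. By Theorem 4.11 for the termination pole, the $M$-unfolding reaches an exit. The process therefore has a finite run with at least $M$ applications of [r-open] at times at most $N$. Every fair run performs these steps. Since $M$ is arbitrary, (a) holds. ∎

**Theorem 5.6 (Lock Freedom).** *Every guarded process is lock-free. More precisely:*

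1. *in every fair run, every offered communication takes place, every thread returns, and every action of every session is performed at the time when it is due;*
2. *there is $h$ such that, for all $N$, every run has at most $\mathrm{tow}(h(N+1))$ steps of time at most $N$.*

*Proof.* Apply Theorem 4.11 to the termination pole, with no exits. For each $N$, the configuration $P_0{\restriction}N$ reduces to $\emptyset$ within $\mathrm{tow}(h(N+1))$ steps. Theorem 5.5 gives both items. Lock freedom follows because every finite run has a fair extension. ∎

For guarded processes this implies both parts of the progress theorem of [17]. A run that ends in an irreducible state is fair, so that state has no threads. An infinite run must reach unbounded times, so it executes infinitely many $\mathtt{future}^j$ with $j\ge1$. Openings and undelayed futures alone cannot sustain it.

### 5.3. Optimality of the Bound

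The lower bound adapts the classical use of Church numerals to obtain non-elementary growth in the simply typed $\lambda$-calculus [18]. A recursive type lets one fixed program repeat the construction at every instant.

**Theorem 5.7.** *For every $h\ge1$ there is a guarded process with a single session such that, for all $N$, the communication due at time $N$ is preceded by at least $\mathrm{tow}(hN+1)$ steps of its sender.*

*Proof.* Define unlimited types by $D_0=\mathsf{Unit}\times\bullet D_h$ and $D_{i+1}=D_i\to D_i$. Let

$$\begin{aligned}
I&=\lambda x.x,\qquad\mathtt{two}=\lambda g.\lambda x.\,g(g\,x),\qquad\mathrm{snd}(e)=\mathtt{split}\ e\ \mathtt{as}\ u,w\ \mathtt{in}\ w,\\
\mathrm{lift}(e)&=\lambda g.\lambda x.\ \mathrm{snd}\big(e\ (\lambda d.\langle\mathtt{unit},g\ \mathrm{snd}(d)\rangle)\ \langle\mathtt{unit},x\rangle\big),\\
\mathtt{next}&=\lambda v.\ \mathrm{lift}(v)\ \mathtt{two}\cdots\mathtt{two}\qquad(h\text{ copies}).
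\end{aligned}$$

We have $\mathtt{two}:D_i$ for all $i\ge2$. If $e:D_2$, then $\mathrm{lift}(e):\bullet D_{h+2}$, by taking $g:\bullet D_{h+1}$ and $x:\bullet D_h$. Hence $\mathtt{next}:D_2\to\bullet D_2$. With $\mathsf B=\mathsf{Unit}$, put

$$\begin{aligned}
\mathtt{slow}&=\mathtt{fix}\,\lambda f.\lambda v.\lambda y.\ \mathtt{split}\ (v\ I\ \langle\mathtt{unit},I\rangle)\ \mathtt{as}\ u,w\ \mathtt{in}\\
&\qquad\qquad\mathtt{send}\ y\ \mathtt{unit}\gg\!=\lambda y'.\,\mathtt{future}^1(f\ (\mathtt{next}\ v)\ y'),\\
\mathtt{sink}&=\mathtt{fix}\,\lambda f.\lambda y.\ \mathtt{recv}\ y\gg\!=\lambda\langle u,y'\rangle.\,\mathtt{future}^1(f\,y').
\end{aligned}$$

Their types are $D_2\to\mathsf{Out}\to\mathsf{IO}\,\bullet^\infty$ and $\mathsf{In}\to\mathsf{IO}\,\bullet^\infty$. The process has a server $a:\langle\mathsf{Out}\rangle$ with body $\mathtt{sink}$, and its main thread has body $\mathtt{open}\ a\gg\!=\lambda y.\,\mathtt{slow}\ \mathtt{two}\ y$.

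Before sending, the sender of time $N$ must reduce $v_N\,I\,\langle\mathtt{unit},I\rangle$ to a pair, where $v_0=\mathtt{two}$ and $v_{N+1}=\mathtt{next}\ v_N$.

Say that $e$ *iterates $k$ times* if the following holds. For all sets of expressions $X_0,X_1,\dots$ closed under expansion (the converse of reduction), and every $g$ with $gX_i\subseteq X_{i+1}$ for all $i$, we have $e\,g\,X_0\subseteq X_k$. This property is itself closed under expansion, and $\mathtt{two}$ iterates twice. Suppose that $e$ iterates $k$ times.

- The expression $\mathrm{lift}(e)$ iterates $k$ times. Apply the hypothesis on $e$ to the sets $Z_i=\{d:\mathrm{snd}(d)\in X_i\}$ and to the function $\lambda d.\langle\mathtt{unit},g\ \mathrm{snd}(d)\rangle$, which maps $Z_i$ into $Z_{i+1}$.
- The expression $e\ \mathtt{two}$ iterates $2^k$ times. Apply the hypothesis on $e$ to the sets $Y_j=\{g:gX_i\subseteq X_{i+2^j}\text{ for all }i\}$ and to $\mathtt{two}$, which maps $Y_j$ into $Y_{j+1}$.

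Thus $v_N$ iterates $\mathrm{tow}(hN+1)$ times.

Now let $X_i$ be the set of expressions that admit $i$ consecutive reductions. These sets are closed under expansion, and $IX_i\subseteq X_{i+1}$. Hence $v_N\,I\,\langle\mathtt{unit},I\rangle$ admits $\mathrm{tow}(hN+1)$ reductions. As reduction of expressions is deterministic, all of them precede the send. ∎

### 5.4. Necessity of the Hypotheses

**Proposition 5.8.**

1. *Lock freedom fails if* [$\bullet$I] *is also allowed at the single linear type ${!}\mathsf{Unit}.\mathsf{end}$, even without recursion among servers.*
2. *There is a strict process that is not lock-free and whose typing involves no $\bullet$.*

*Proof.* (1) Let $T={!}\mathsf{Unit}.\mathsf{end}$. The function $\mathtt{drop}=\mathtt{fix}\,\lambda f.\lambda y.\,\mathtt{future}^1(f\,y)$ has type $T\to\mathsf{IO}\,\bullet^\infty$, with one use of [$\bullet$I] at $T$. Take a main thread with body $\mathtt{open}\ a\gg\!=\lambda y.\,\mathtt{drop}\ y$ and a server $a:\langle T\rangle$ with body $\mathtt{recv}$. The server thread becomes ready, and the process contains no $\mathtt{send}$.

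(2) Type (1.2) with $a:\langle{?}\mathsf{Unit}.\mathsf{end}\rangle$. Then $\mathtt{wait}:\mathsf{IO}(\mathsf{Unit}\times\mathsf{end})$ and $\mathtt{relay}:{!}\mathsf{Unit}.\mathsf{end}\to\mathsf{IO}\,\mathsf{end}$. A thread reaches its send only after completing a receive, so there is no first communication. The main thread becomes ready and remains so. ∎

Guardedness is sufficient for a strict process to be lock-free, but it is not necessary. No effective condition can be both.

**Theorem 5.9.** *The set of lock-free strict processes is not recursively enumerable.*

*Proof.* We reduce from non-halting of two-counter machines started with empty counters [12]. Define the unlimited types

$$A=\mathsf{Unit}\to\mathsf{IO}\,\bullet^\infty,\qquad C=A\to(\bullet C\to A)\to A,\qquad F=C\to C\to A.$$

Counters are built from $\mathtt{zero}=\lambda u.\lambda v.u$ and $\mathrm{suc}(e)=\lambda u.\lambda v.\,v\,e$. Both have type $C$ when $e$ has type $\bullet C$ or $C$.

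For a machine with $l$ instructions, let $q:\bullet(F\times\cdots\times F)$, with $l$ factors. Let $q_j:\bullet F$ be its $j$-th component, extracted by $\mathtt{split}$. For $e,f:\bullet C$, the expression

$$\mathrm{go}_j(e,f)=\lambda u.\,\mathtt{future}^1(q_j\,e\,f\,u)$$

has type $A$. We translate instruction $i$ to an expression $f_i:F$ as follows, treating the second counter symmetrically.

- "Increment the first counter and go to $j$" becomes $\lambda x.\lambda y.\ \mathrm{go}_j(\mathrm{suc}(x),y)$.
- "If the first counter is zero go to $j$, else decrement it and go to $j'$" becomes $\lambda x.\lambda y.\ x\ (\mathrm{go}_j(x,y))\ (\lambda x'.\,\mathrm{go}_{j'}(x',y))$.
- "Halt" becomes $\lambda x.\lambda y.\lambda u.\ \mathtt{wait}\gg\!=\lambda v.\,\mathtt{fix}\ \mathtt{future}^1$.

The main thread applies the first component of $\mathtt{fix}\,\lambda q.\langle f_1,\dots,f_l\rangle$ to $\mathtt{zero}$, $\mathtt{zero}$ and $\mathtt{unit}$. The only server is that of (1.2). Rule [$\bullet$I] is used only at unlimited types, so the process is strict.

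Each thread executing a non-halting instruction spawns one thread for the next instruction, with the updated counters. If the machine does not halt, no thread ever becomes ready, and the process is lock-free. If it halts, some thread executes $\mathtt{wait}$ and is locked as in Proposition 5.8(2). ∎

## 6. Related Work

The calculus, its type system and the proposal to restrict [$\bullet$I] are due to Severi et al. [17]. Their type interpretation, which follows Nakano [13], concerns expressions alone, and their progress proof rests on a separate acyclicity invariant. Here the convention that packages are kept apart takes the place of that invariant. Severi [16] develops the pure fragment further. We know of no earlier solution to the lock freedom problem of [17].

Kobayashi [8] and Padovani [14] obtain lock freedom in the $\pi$-calculus from numerical annotations on channel types. Kobayashi and Sangiorgi [9] derive it by combining deadlock freedom with termination, an idea that we apply to each bounded interval of time. The session systems of Lindley and Morris [10] and of Ciccone, Dagnino and Padovani [4] ensure termination and fair termination, respectively. A guarded SID process may have no terminating run at all.

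Das, Hoffmann and Pfenning [5] use a next-time modality to prescribe exact communication times, and prove progress and preservation. Our monitored semantics resembles theirs in its time stamps and fresh continuation channels. Their modality measures cost and is not required to guard recursion. Boudol [2] and Amadio [1] obtain termination of each instant in higher-order concurrent languages by stratifying regions. The type $\mathsf{IO}\,t$ carries no comparable information about the channels that an action uses.

Our proof combines known techniques. Orthogonality goes back to Girard [6], and clause 6 of Definition 4.5 is the $\top\top$-lifting of Lindley and Stark [11]. Pérez et al. [15] develop logical relations for sessions. Poles that count steps appear in quantitative realisability, for instance in [3]. The term $\ell_{T,n}$ follows the pattern of continuation-passing translations of sessions, as in [10].

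## 7. Conclusions

The restriction conjectured in [17] removes every cause of locks except one, the opening of infinitely many sessions in bounded time. Guarding recursion among servers removes that one too, without any further restriction on delegation or on higher-order messages. A session type then describes a schedule that every fair run carries out in full, and the worst-case work up to time $N$ is a tower of height linear in $N$.

Our results concern the calculus as formally defined in [17], which has no primitives for choice. They say nothing about lock-free processes whose typing needs to delay a linear value. It would be interesting to know how far such delays can be readmitted when their number is bounded.

## Appendix A. Proof of Theorem 4.9

**Lemma A.1.** *A constant of type $t$ belongs to every $[\![t]\!]_n$, with a cost given by a closed cost term.*

*Proof.* For $n>N$, and for $\mathtt{unit}$, the cost is $0$. The other constants have unlimited arrow types. For each of them we give the component of the cost at a time $m$ with $n\le m\le N$.

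*Cases $\mathtt{send}$, $\mathtt{recv}$ and $\mathtt{open}$.* By clauses 7, 8 and 9, the costs are $\lambda\alpha.\alpha$, $\lambda\alpha.\alpha$ and $\lambda\alpha.\alpha_m$.

*Case $\mathtt{return}$.* The cost is $\lambda\alpha.\lambda\kappa.\,\kappa\,\alpha$, by the definition of acceptance.

*Case $\mathtt{pair}$.* If the first component is linear, the cost is $\lambda\alpha.\lambda\beta.(0,\alpha,\beta)$. Otherwise the second argument may arrive at any time $m'$ with $m\le m'\le N$. By Lemma 4.7, the pair then has cost $(0,\delta^{m'-m}\alpha,\beta)$.

*Case $\mathtt{bind}$.* Let $(\pi_1,\alpha)\in[\![\mathsf{IO}\,t]\!]_m$ and $(\pi_2,\varphi)\in[\![t\multimap\mathsf{IO}\,s]\!]_m$, and let $(K,\kappa)$ accept $s$. Put $K'=K[[\,]\gg\!=\pi_2]$. For $(\pi,\beta)\in[\![t]\!]_m$ we have

$$K'[\mathtt{return}\ \pi]\longrightarrow K[\pi_2\,\pi]\Downarrow\varphi\,\beta\,\kappa .$$

So $(K',\lambda\beta.\,1+\varphi\,\beta\,\kappa)$ accepts $t$. Hence

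$$K[\pi_1\gg\!=\pi_2]=K'[\pi_1]\Downarrow\alpha\,(\lambda\beta.\,1+\varphi\,\beta\,\kappa).$$

*Case $\mathtt{future}^j$.* Let $(\pi,\alpha)\in[\![\mathsf{IO}\,t]\!]_{m+j}$, and let $(K,\kappa)$ accept $\bullet^jt$ at time $m$. Take $y$ fresh.

If $m+j\le N$, put $K'=K[\mathtt{return}\ y]\mid y\Leftarrow_{m+j}[\,]$. For $(\pi',\beta)\in[\![t]\!]_{m+j}$, rule [r-return] gives

$$K'[\mathtt{return}\ \pi']\longrightarrow K[\mathtt{return}\ \pi']\Downarrow\kappa\,\beta .$$

Its side condition holds because $K'$ owns $y$, which therefore does not occur in $\pi'$. So $(K',\lambda\beta.\,1+\kappa\,\beta)$ accepts $t$ at time $m+j$. Since $K[\mathtt{future}^j\pi]\longrightarrow K'[\pi]$, we obtain the bound $1+\alpha\,(\lambda\beta.\,1+\kappa\,\beta)$.

If $m+j>N$, write $\pi=(P,e)$, so that $P\Downarrow\alpha$. The new thread is discarded, and

$$K[\mathtt{future}^j\pi]\longrightarrow P\mid K[\mathtt{return}\ y].$$

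Since $(y,0)\in[\![t]\!]_{m+j}$, we have $K[\mathtt{return}\ y]\Downarrow\kappa\,0$. The two parts are apart, so (P3) and (P2) give the bound $1+\alpha+\kappa\,0$. ∎

*Proof of Theorem 4.9.* We use induction on the derivation, for all $n$ at once. The packages substituted for unlimited names are bare. Hence an unused unlimited name contributes no items, and a splitting $\Gamma_1+\Gamma_2$ divides the configuration into two parts that are apart.

Write $G$ and $H$ for the cost terms of the first and second premise. We apply them to $\vec\alpha$, leaving implicit the restriction to the names of that premise.

Rule [axiom] is immediate, [const] is Lemma A.1, and [$\bullet$I] is Lemma 4.7. This is the only use of strictness. Each remaining rule has a delay $j$, and we distinguish two cases.

**Case $n+j>N$.** The types of the premises, of the conclusion and of the bound variables all fall under clause 1. Instantiate each bound variable by itself, with cost $0$. The induction hypothesis puts the configuration of each premise in the pole. The configuration of the conclusion is their union, so by (P3) the sum of their costs is a cost for it. If the type of the conclusion is unlimited, its package is bare by Lemma 3.1.

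**Case $n+j\le N$.**

*Rule [$\multimap$I].* For $(\pi',\beta)\in[\![t]\!]_{n+j}$ we have $((\lambda x.e)\{\vec\pi/\vec u\})\,\pi'\longrightarrow e\{\vec\pi,\pi'/\vec u,x\}$. By the induction hypothesis and Lemma 4.6, the cost $\lambda\beta.\,1\oplus G_n\vec\alpha\,\beta$ will do.

*Rule [$\to$I].* Let $n+j\le m\le N$ and put $i=m-n-j$. The environment is unlimited, so Lemma 4.7 moves each of its packages from time $n$ to time $n+i$. We argue as for [$\multimap$I], using the induction hypothesis at $n+i$. The $m$-th component of the cost is $\lambda\beta.\,1\oplus G_{n+i}(\delta^i\vec\alpha)\,\beta$.

*Rules [$\multimap$E] and [$\to$E].* Clauses 4 and 5 give the costs $(G_n\vec\alpha)(H_n\vec\alpha)$ and $(G_n\vec\alpha)_{n+j}(H_n\vec\alpha)$.

*Rule [$\times$E].* Let $G_n\vec\alpha=(k,\beta_1,\beta_2)$. The instance of $e$ reduces in at most $k$ steps to $\langle\pi_1',\pi_2'\rangle$, with $(\pi_i',\beta_i)\in[\![t_i]\!]_{n+j}$. The instance of the $\mathtt{split}$ therefore reduces in at most $k+1$ steps to the instance of $f$ with $\pi_1',\pi_2'$ for $x,y$. By the induction hypothesis and Lemma 4.6, the cost is $(k+1)\oplus H_n\vec\alpha\,\beta_1\beta_2$. ∎

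## Appendix B. Proof of Lemma 4.10

We work with the safety pole. Fix an exit $a$, and call the expressions $\mathcal E[a]$ *inert*. A thread with an inert body is not faulty, takes part in no step, and stays inert under substitution. This has the following consequence.

(†) *Safety is preserved by adding a thread with an inert body, and by removing any thread.*

For addition, every run of the larger configuration projects to the smaller one. For removal, every run of the smaller configuration can be replayed in the larger one, leaving the extra thread idle. In both cases the other threads and the monitors are the same along the two runs.

We prove three statements together, by induction on types.

- **(A)** If $((P,e),\alpha)\in[\![t]\!]_n$, then $P$ is safe.
- **(B)** There is an expression $w_{t,n}$, with no free name other than $a$, such that $(P,w_{t,n})$ belongs to $[\![t]\!]_m$ for all $m\ge n$ and all safe $P$, with a cost independent of $P$. If $t$ is unlimited, this is claimed only for $P=\emptyset$.
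- **(C)** If $t=\mathsf{IO}\,s$, then $(P,f)$ belongs to $[\![t]\!]_n$, with any cost, whenever $P$ is safe and $f$ is inert.

Under clause 1 all three are immediate, with $w_{t,n}=a$. The same clause settles (B) for $m>N$. For $t=\bullet s$, take $w_{t,n}=w_{s,n+1}$.

*Products.* Statement (A) follows from the induction hypothesis and (P3). For (B), take $\langle w_{t_1,n},w_{t_2,n}\rangle$ and attach $P$ to a linear component if there is one.

*Arrows from $t_1$ to $t_2$.* For (A), apply the package to $w_{t_1,n}$ and use (A) for $t_2$. For (B), take $\lambda x.w_{t_2,n}$. Applied to a member $(P',e')$ of $[\![t_1]\!]_m$, the package reduces to $(P\mid P',w_{t_2,n})$. The configuration $P\mid P'$ is safe by (A) and (P3). It is empty when $t_2$ is unlimited, by Conditions 1 and 2 on types. We conclude by (B) for $t_2$ and Lemma 4.6.

*Type $\mathsf{IO}\,s$.* For (C), let $K$ accept $s$. Then $K[\mathtt{return}\ w_{s,n}]$ is safe. Remove the thread with the hole, add $P$, and put the thread back with $f$ in the hole. The result is $K[(P,f)]$, which is safe by (†) and (P3). Statement (B) follows, with $w_{t,n}=a$.

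For (A), let $K=x\Leftarrow_n[\,]\gg\!=a$. For a member $(P',e')$ of $[\![s]\!]_n$, the configuration $K[\mathtt{return}\,(P',e')]$ reduces to $P'\mid x\Leftarrow_na\,e'$. This is safe by (A) for $s$ and (†). Hence $K$ accepts $s$, and $K[(P,e)]$ is safe. Removing the thread $x$ shows that $P$ is safe.

*Types ${!}s.T$, ${?}s.T$ and $\langle T\rangle$.* Statement (A) follows from (A) for the types in clauses 7 to 9. For (B), take $w_{t,n}=a$. The expressions $\mathtt{send}\ a\ e'$, $\mathtt{recv}\ a$ and $\mathtt{open}\ a$ are inert, so (C) applies. In the first case we also use (A) for the configuration of the message, together with (P3).

Statement (B) for $\langle T\rangle$ is the lemma. ∎

## Appendix C. Proof of the Bound in Theorem 4.11

The *depth* of a cost term, or of its type, is the height of its syntax tree. A tuple or product of any width counts as one level. All implicit constants depend only on the typing derivations of the process.

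**Types.** The types in these derivations have finitely many subtrees, so their ranks are bounded. Each recursive call in Definition 4.5 either increases the time or keeps it and decreases the rank. The recursion therefore has depth $O(N+1)$, and so does each $\lfloor t\rfloor_n$. The type of every subterm of our cost terms is built from such types with a bounded number of further levels. All these types thus have depth at most some $D=O(N+1)$.

**Terms.** The terms for $\oplus$, $\delta$ and $\ell_{T,n}$ follow the same recursion and have depth $O(N+1)$. The composites $\delta^i$ and the costs of the constants have depth $O((N+1)^2)$. Each typing rule adds $O((N+1)^2)$ to the depth, and the derivations are fixed, so each $F_n$ has depth $O((N+1)^2)$. The induction over servers has $r(N+1)$ stages. Hence the final closed term of type $\mathbb N$ has depth $O((N+1)^3)$.

**Value.** We use the standard argument by degrees [7, Chapter 4]. The *degree* of a redex is the depth of the type of the abstraction or tuple that it eliminates. We claim that a term of depth $H$ whose redexes have degree at most $d$ reduces to a term of depth at most $2^H$ whose redexes have degree less than $d$.

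To prove the claim, first treat the immediate subterms by induction, obtaining depths at most $2^{H-1}$. Then contract the root if it is a redex of degree $d$. A substitution at most adds two depths, so the result has depth at most $2^H$. Any redex created by such a contraction eliminates a term whose type is a proper part of a type of depth $d$, and so it has smaller degree.

After $D$ rounds we reach a closed normal term of type $\mathbb N$. It is built from $0$, $1$ and $+$, so its value is at most exponential in its depth. The value is therefore bounded by $D+1$ exponentials applied to $O((N+1)^3)$. This is at most $\mathrm{tow}(h(N+1))$ for a suitable $h$. ∎
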